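\documentclass{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}

\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Rel}{Rel}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ST}{ST}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[The socle degree of Solomon--Terao algebras]{The socle degree of Solomon--Terao algebras and local cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

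\begin{abstract}
We prove the socle degree conjecture of Abe, Maeno, Murai and Numata for the Solomon--Terao algebra of an arbitrary complex arrangement or multiarrangement, without a tameness hypothesis.
We also show that one graded piece of this algebra measures the failure of formality, and that its Gorenstein property depends only on the arrangement.
\end{abstract}

\maketitle

\section{Statement of the results}

Let $\A$ be a finite set of linear hyperplanes $H=\ker\alpha_H$ in $\C^\ell$, $\ell\ge1$, with multiplicities $\nu(H)\ge1$.
We call $\A$ simple if all multiplicities equal $1$, and essential if the $\alpha_H$ span the space of linear forms.
We write $S=\C[x_1,\dots,x_\ell]$, $\m=\langle x_1,\dots,x_\ell\rangle$, and
\[
Q=\prod_{H\in\A}\alpha_H^{\nu(H)},\quad n=\deg Q.
\]
The module $\Der=\bigoplus_iS\partial_i$ of polynomial vector fields is graded by the degree of the coefficients.
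It contains the graded submodule of logarithmic vector fields
\[
D=\{\theta\in\Der\mid\theta(\alpha_H)\in\alpha_H^{\nu(H)}S\text{ for all }H\in\A\}.
\]

Let $\eta\in S$ be homogeneous of degree $d\ge2$.
We always assume that $\eta$ is nondegenerate, by which we mean that the ideal $\fa=\{\theta(\eta)\mid\theta\in D\}$ has finite colength.
A general form of any given degree has this property \cite{ST87,ATW07}.
The Solomon--Terao algebra \cite{AMMN19} is the graded Artinian algebra
\[
\ST=\ST(\A,\eta)=S/\fa.
\]
For the empty arrangement it is the Milnor algebra $M=S/\langle\partial_1\eta,\dots,\partial_\ell\eta\rangle$, whose socle is spanned by the Hessian determinant $\Hess\eta$, of degree $\ell(d-2)$.

T.~Abe, T.~Maeno, S.~Murai and Y.~Numata \cite[\S5]{AMMN19} conjectured that, for every simple arrangement and general $\eta$, the highest nonzero graded piece of $\ST$ has dimension one and lies in degree
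\[
r:=n+\ell(d-2).
\]
Our main result confirms this for all multiplicities and all nondegenerate $\eta$.
It also identifies the $d-1$ highest graded pieces.

\begin{thm}\label{socle}
Multiplication by $Q$ induces an injection $M(-n)\to\ST$, which is bijective in all degrees $j\ge r-d+2$.
In particular, $\ST_j=0$ for $j>r$, and $Q\cdot\Hess\eta$ is a basis of $\ST_r$.
\end{thm}

The hypothesis $d\ge2$ is needed: for four general planes in $\C^3$ and a linear form $\eta$, one has $r=1$ and $\dim\ST_1=2$.

The position of the hyperplanes becomes visible in the next degree.
For simple $\A$, let $\Rel(\A)\subseteq\C^\A$ be the space of linear relations among the $\alpha_H$.
Let $\Rel_2(\A)$ be the subspace spanned by the relations supported on subarrangements of rank two.
The arrangement is called formal \cite{FR86} if these two spaces coincide.

\begin{thm}\label{formal}
If $\A$ is simple and essential and $\ell\ge2$, then
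\[
\dim\ST_{r-d+1}=\binom{\ell+d-2}{d-1}+\dim\Rel(\A)/\Rel_2(\A).
\]
\end{thm}

Theorem~\ref{socle} gives a distinguished socle element, and we use it to study when $\ST$ is Gorenstein.
We regard a vector field $\sum_ia_i\partial_i$ as the element $\sum_ia_i\xi_i$ of $S[\xi]=S[\xi_1,\dots,\xi_\ell]$ and set $R=S[\xi]/\langle D\rangle$.
We denote by $\Omega$ the module of logarithmic $1$-forms.
The localization $\A_X$ at an intersection $X$ of hyperplanes of $\A$ consists of the hyperplanes containing $X$.

\begin{thm}\label{gor}
Let $\A$ be simple.
Then $\ST(\A,\eta)$ is Gorenstein if and only if $R$ is, so this property depends neither on $\eta$ nor on $d$.
If it holds, then every localization of $\A$ is formal, and $D$ is a free module in each of the following cases:
\[
\pd D\le2,\qquad\pd\Omega\le1,\qquad\rk\A\le6,\qquad\A\text{ is graphic}.
\]
\end{thm}

We do not settle whether the Gorenstein property forces freeness in general.

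\section{Relation to freeness and tameness}

For a Weyl arrangement and an invariant quadratic form, $\ST$ is the coinvariant algebra.
For the subarrangements defined by ideals of positive roots, it is the cohomology ring of a regular nilpotent Hessenberg variety \cite{AHMMS20}.
These arrangements are free, which means that $D$ is a free module.
Freeness is equivalent to $\ST$ being a complete intersection \cite{AMMN19,ES19}, and the socle degree can then be read off from the exponents of $\A$.

In general, $\ST$ is the zeroth homology of the complex \eqref{K} below, which was introduced by L.~Solomon and H.~Terao \cite{ST87}.
An arrangement is tame if its module of logarithmic $p$-forms has projective dimension at most $p$ for all $p$.
In this case the complex is a resolution, and the Hilbert series of $\ST$ is a specialization of the Solomon--Terao polynomial.
Combining this with regularity bounds, T.~Abe \cite{Abe25} determined the top degree for tame arrangements.
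This is the strongest earlier result on the conjecture that we know.
Tameness can fail in every rank $\ell\ge4$.
An example is the arrangement of the $15$ hyperplanes in $\C^4$ with normal vectors in $\{0,1\}^4$, due to P.~Edelman and V.~Reiner \cite{ER93}.
Without tameness the complex may have higher homology, so that its Euler characteristic no longer computes $\ST$.

We work instead with a residue map from $\ST$ to the top local cohomology of $S$.
It takes $Q\cdot\Hess\eta$ to a nonzero multiple of the socle class $[\frac1{x_1\cdots x_\ell}]$, and its kernel is controlled by lower local cohomology modules.
M.~Granger and M.~Schulze \cite{GS06} used the same socle class, with the exterior derivative on logarithmic forms in place of $d\eta\wedge$, to characterize quasihomogeneous isolated hypersurface singularities.
For homological methods applied to logarithmic forms along locally free arrangements, see \cite{DS12}.

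The regularity bound that we need is not new.
It is due to D.~Bath \cite{Bat24} for simple arrangements, see also \cite{Abe25}, and it rests on the approximation method of H.~Derksen and J.~Sidman \cite{DS04}.
We include a short proof in Lemmas~\ref{approx} and~\ref{reg}.

S.~Yuzvinsky \cite{Yuz93} showed that free arrangements are formal, and that formality is not determined by the intersection lattice.
Theorem~\ref{gor} extends the first of these results.

\section{Proofs}

We write $\Der^p=\bigwedge^p\Der$ and denote contraction with a form $\omega$ by $\iota_\omega$.
The logarithmic $p$-vector fields form the graded module
\[
D^p=\{\theta\in\Der^p\mid\iota_{d\alpha_H}\theta\in\alpha_H^{\nu(H)}\Der^{p-1}\text{ for all }H\in\A\}.
\]
Thus $D^0=S$, $D^1=D$, and $D^\ell$ is free with basis $Q\,\partial_1\wedge\dots\wedge\partial_\ell$.
The modules $D^p$ are reflexive, and the natural map $\bigwedge^pD\to D^p$ is bijective in codimension one.
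It is therefore bijective wherever $D$ is locally free.

Contractions anticommute, so $\iota_{d\eta}$ defines a complex of graded modules
\begin{equation}\label{K}
K\colon\quad 0\to K_\ell\to\dots\to K_1\to K_0\to0,\qquad K_p=D^p(-p(d-1)),
\end{equation}
with $H_0(K)=\ST$.
For $\theta\in D$, the operator $\theta\wedge$ is a null-homotopy for multiplication by $\theta(\eta)$.
Hence the homology of $K$ is annihilated by $\fa$ and has finite length.
Tensoring $K$ with the extended \v Cech complex of $x_1,\dots,x_\ell$ therefore does not change its homology.
We obtain a spectral sequence of graded modules
\begin{equation}\label{ss}
E_1(p,q)=H^q_\m(K_p)\Longrightarrow H_{p-q}(K),
\end{equation}
whose $s$th differential goes from position $(p,q)$ to position $(p-s,q-s+1)$.
No differential arrives at $(\ell,\ell)$, so there is an edge map
\[
\rho\colon\ST\to H^\ell_\m(K_\ell)=H^\ell_\m(S)(-r-\ell).
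\]
Its kernel has a filtration with quotients $E_\infty(p,p)$, $0\le p<\ell$.
By local duality,
\begin{equation}\label{target}
\dim H^\ell_\m(K_\ell)_{r-i}=\dim S_i\quad\text{for all }i\in\mathbb{Z}.
\end{equation}

\begin{lem}\label{inj}
Multiplication by $Q$ induces a map $M(-n)\to\ST$ whose composition with $\rho$ is injective.
\end{lem}

\begin{proof}
The partial derivatives of $\eta$ generate an ideal containing $\fa$, so they form a regular sequence.
Their Koszul complex $K'$ is the complex \eqref{K} of the empty arrangement.
Its terms are free, so $H^p_\m(K'_p)=0$ for $p<\ell$, and its edge map is injective.
Since $Q\Der^p\subseteq D^p$, multiplication by $Q$ is a morphism of complexes $K'(-n)\to K$.
It is an isomorphism on the terms of index $\ell$.
The claim now follows from the naturality of \eqref{ss}.
\end{proof}

We turn to the kernel of $\rho$.
Recall that $\reg N\le c$ means that $H^q_\m(N)_j=0$ whenever $j+q>c$.

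\begin{lem}\label{approx}
Let $N$ be a finite graded $S$-module generated in degree $0$, and let $c\ge0$.
Suppose that there are finitely many linear forms $\alpha_i$ spanning $S_1$, and graded submodules $L_i\subseteq N$, such that $\alpha_iL_i=0$ and $\reg N/L_i\le c$.
Then $\reg N\le c+1$.
\end{lem}

\begin{proof}
We use induction on the number of variables; for $S=\C$ the claim is clear.
Let $N'$ be one of the modules $N$, $N/L_i$.
A general linear form $y$ is a nonzerodivisor on $N'/H^0_\m(N')$, and the long exact sequences of local cohomology give the standard equality
\begin{equation}\label{filter}
\reg N'=\max\{\reg H^0_\m(N'),\reg N'/yN'\}.
\end{equation}
Hence $N/yN$ satisfies the hypotheses over $S/yS$, and $\reg N/yN\le c+1$.

An element of $H^0_\m(N)$ of degree at least $c+1$ maps to zero in each $N/L_i$.
It lies in all $L_i$ and is therefore annihilated by $\m$.
Now let $u\in H^0_\m(N)$ be homogeneous of degree at least $c+2$.
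Its image in $N/yN$ vanishes, so $u=yv$.
Here $v$ lies in $H^0_\m(N)$ and has degree at least $c+1$, whence $u=0$.
We conclude by \eqref{filter}.
\end{proof}

\begin{lem}\label{reg}
If $\A$ is essential, then $\reg D^p\le n-\ell+p$ for $0\le p\le\ell$.
\end{lem}

\begin{proof}
We use induction on $n$, allowing the trivial case $n=\ell=0$.
Since $n\ge\ell$, we may assume that $p\ge1$.

Suppose first that some $H$ has multiplicity $1$ and that $\A\smallsetminus\{H\}$ is not essential.
We choose coordinates such that $\alpha_H=x_\ell$ and the other equations involve only $x_1,\dots,x_{\ell-1}$.
These define an essential arrangement in $\C^{\ell-1}$ of total multiplicity $n-1$.
If $\bar D^p$ are its modules of logarithmic $p$-vector fields, then
\[
D^p=\bar D^p[x_\ell]\oplus\bigl(\bar D^{p-1}[x_\ell]\wedge x_\ell\partial_\ell\bigr).
\]
By induction, both summands have regularity at most $n-\ell+p$.

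In the remaining case, lowering any one multiplicity $\nu(H)$ by $1$ leaves an essential arrangement.
In particular, $n>\ell$, and so $c:=n-\ell+p-2\ge0$.
Let $D^p_H$ be the module for the lowered multiplicity.
Then $\alpha_HD^p_H\subseteq D^p\subseteq D^p_H$.
By induction, $\reg D^p_H\le c+1$ and hence $\reg(\Der^p/D^p_H)\le c$.
Lemma~\ref{approx}, applied to $N=\Der^p/D^p$ and $L_H=D^p_H/D^p$, gives $\reg N\le c+1$.
Thus $\reg D^p\le c+2$.
\end{proof}

For essential $\A$, Lemma~\ref{reg} says that
\begin{equation}\label{bound}
E_1(p,q)_j=0\quad\text{for }j>r-(\ell-p)(d-1)-(q-p).
\end{equation}
The next statement holds for all $\A$.

\begin{lem}\label{ker}
The map $\rho$ is injective in all degrees $j\ge r-d+2$.
\end{lem}

\begin{proof}
Let $k$ be the rank of $\A$, and choose coordinates such that the $\alpha_H$ involve only $x_1,\dots,x_k$.
Let $\bar D^i$ be the modules of the resulting essential arrangement in $\C^k$.
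Then $D^p$ is a direct sum of copies of the modules $\bar D^i[x_{k+1},\dots,x_\ell]$, $0\le i\le k$.
The summands with $i=k$ are free.
The others have regularity at most $n-1$ by Lemma~\ref{reg}.
For $p<\ell$, it follows that $H^p_\m(K_p)$ vanishes in all degrees greater than
\[
n-1-p+p(d-1)\le n-1+(\ell-1)(d-2)=r-d+1.
\]
The kernel of $\rho$ is filtered by subquotients of these modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{socle}]
Injectivity follows from Lemma~\ref{inj}.
Let $i\le d-2$ be an integer.
The complete intersection $M$ has socle degree $r-n$ and no relations of degree $i$, so $\dim M_{r-n-i}=\dim M_i=\dim S_i$.
On the other hand, Lemma~\ref{ker} and \eqref{target} give $\dim\ST_{r-i}\le\dim S_i$.
Hence the injection is bijective in degree $r-i$.
\end{proof}

From now on $\A$ is simple.
We grade $\Omega$ so that the forms $d\alpha_H/\alpha_H$ have degree $0$.
The map $\omega\mapsto Q\,\iota_\omega(\partial_1\wedge\dots\wedge\partial_\ell)$ is then an isomorphism
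\begin{equation}\label{omega}
\Omega(1-n)\cong D^{\ell-1}.
\end{equation}

\begin{lem}\label{ext}
If $\A$ is essential and $\ell\ge2$, then $\Ext^1_S(\Omega,S)_{-1}$ is dual to $\Rel(\A)/\Rel_2(\A)$.
\end{lem}

\begin{proof}
Following I.~Dolgachev \cite{Dol07}, consider the submodule $\tilde\Omega\subseteq\Omega$ generated by the forms $d\alpha_H/\alpha_H$.
In a relation $\sum_Hf_H\,d\alpha_H/\alpha_H=0$, each $f_H$ is divisible by $\alpha_H$.
This gives a resolution
\[
0\to\Rel(\A)\otimes S(-1)\to S^\A\to\tilde\Omega\to0,
\]
in which $(c_H)\in\Rel(\A)$ is mapped to $(c_H\alpha_H)$.
Let $\varepsilon_H\in\Rel(\A)^*$ be the coordinate functionals.
Then
\[
N:=\Ext^1_S(\tilde\Omega,S)=\bigl(\Rel(\A)^*\otimes S(1)\bigr)/\langle\varepsilon_H\otimes\alpha_H\mid H\in\A\rangle,
\]
and in particular $N_{-1}=\Rel(\A)^*$.

As $\A$ is essential, $\tilde\Omega$ contains all regular $1$-forms, and $C=\Omega/\tilde\Omega$ is supported in codimension at least two.
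So there is an exact sequence
\[
0\to\Ext^1_S(\Omega,S)\to N\to\Ext^2_S(C,S).
\]
If $a,b$ is a regular sequence annihilating $C$, the last module is $\Hom_S(C,S/\langle a,b\rangle)$, and all its associated primes have height two.
At such primes the reflexive module $\Omega$ is free.
Hence $\Ext^1_S(\Omega,S)$ consists exactly of the elements of $N$ that vanish in $N_\p$ for all primes $\p$ of height two.

Fix such a prime and let $\B=\{H\in\A\mid\alpha_H\in\p\}$.
The $\varepsilon_H$ with $H\notin\B$ vanish in $N_\p$, and they span the kernel of $\Rel(\A)^*\to\Rel(\B)^*$.
Thus $N_\p$ is the quotient of $\Rel(\B)^*\otimes S_\p$ by a submodule of $\Rel(\B)^*\otimes\p S_\p$.
So an element of $\Rel(\A)^*$ vanishes in $N_\p$ if and only if it restricts to zero on $\Rel(\B)$.
The arrangements $\B$ have rank at most two, and every localization of rank two occurs among them.
The claim follows.
\end{proof}

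\begin{proof}[Proof of Theorem~\ref{formal}]
We consider \eqref{ss} in degree $j=r-d+1$.
By \eqref{bound}, the only terms with $q\ge p$ that can be nonzero are at $(\ell,\ell)$ and $(\ell-1,\ell-1)$.
So all differentials leaving these two positions vanish.
The only possible arriving differential starts from $H^{\ell-1}_\m(K_\ell)=0$.
Therefore
\[
\dim\ST_j=\dim H^\ell_\m(K_\ell)_j+\dim H^{\ell-1}_\m(K_{\ell-1})_j.
\]
The first summand is $\dim S_{d-1}$ by \eqref{target}.
By \eqref{omega},
\[
H^{\ell-1}_\m(K_{\ell-1})_j=H^{\ell-1}_\m(D^{\ell-1})_{n-\ell}\cong H^{\ell-1}_\m(\Omega)_{1-\ell}.
\]
This space is dual to $\Ext^1_S(\Omega,S)_{-1}$, and Lemma~\ref{ext} finishes the proof.
\end{proof}

It remains to study the Gorenstein property.
If $\ST$ is Gorenstein, its socle is spanned by $Q\cdot\Hess\eta$ by Theorem~\ref{socle}.
An $S$-linear map defined on $\ST$ is then injective as soon as it does not annihilate this element.

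\begin{lem}\label{R}
The algebra $\ST$ is Gorenstein if and only if $R$ is.
In this case the same holds for the essential arrangement associated with any localization of $\A$.
\end{lem}

\begin{proof}
We give the $\xi_i$ degree $d-1$ and set $t_i=\xi_i-\partial_i\eta$ and $P=\C[t_1,\dots,t_\ell]$.
Then $R/\langle t\rangle=\ST$, so $R$ is a finite graded $P$-module.
Since $S$ is a quotient of $R$, we have $\dim R=\ell$, and $t$ is a system of parameters.
Thus $\ST$ is Gorenstein if $R$ is.

Conversely, assume that $\ST$ is Gorenstein.
It suffices to show that $R$ is free over $P$.
Choose homogeneous $\theta_1,\dots,\theta_\ell\in D$ such that the $g_i=\theta_i(\eta)$ form a regular sequence, and write $\det(\theta_i(x_j))=hQ$.
The determinant of any $\ell$ elements of $D$ is divisible by $Q$, so Cramer's rule gives $hD\subseteq\langle\theta_1,\dots,\theta_\ell\rangle$.
Multiplication by $h$ therefore defines a $P$-linear map
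\[
R\to B:=S[\xi]/\langle\theta_1,\dots,\theta_\ell\rangle.
\]
The $\theta_i$ and $t_i$ together form a regular sequence in $S[\xi]$, so $B$ is a finite free $P$-module.

Modulo $t$, this map becomes $h\colon\ST\to S/\langle g\rangle$.
By Wiebe's lemma \cite{Wie69}, the determinant $hQ$ of the matrix expressing the regular sequence $g$ in terms of the regular sequence $\partial_1\eta,\dots,\partial_\ell\eta$ defines an injection $M\to S/\langle g\rangle$.
Hence $h$ does not annihilate $Q\cdot\Hess\eta$, and $R/\langle t\rangle\to B/\langle t\rangle$ is injective.
Let $F\to R$ be a minimal graded free cover over $P$.
The composition $F\to B$ is a map of free modules which is injective modulo $t$, so it is injective.
Thus $F\cong R$.

Finally, let $X$ be an intersection of hyperplanes of $\A$.
Choose coordinates $(y,z)$ with $X=\{y=0\}$, and let $\bar D$ and $\bar R$ belong to the essential arrangement defined by $\A_X$ in the variables $y$.
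Near a general point $v\in X$, the module $D$ is generated by $\bar D$ and the $\partial_{z_i}$.
The local ring of $R$ at $(v,0)$ is thus a localization of $\bar R[z]$ at a prime lying over the irrelevant maximal ideal of $\bar R$.
By flat descent, $\bar R$ is Gorenstein if $R$ is.
\end{proof}

For nonempty $\A$, the Euler vector field generates a direct summand of $D$, say $D\cong S(-1)\oplus D'$.
We denote by $\cD$ and $\cE$ the sheaves defined by $D$ and $D'$ on $U=\Spec S\smallsetminus\{\m\}$.

\begin{lem}\label{band}
Assume that $\A$ is nonempty, that $R$ is Gorenstein, and that $\cD$ is locally free.
Then $H^p_\m(D^p)=0$ for $p<\ell$, and
\[
H^q(U,\textstyle\bigwedge^p\cE)=0\quad\text{for }1\le q\le\ell-2\text{ and }|p-q|\le1.
\]
\end{lem}

\begin{proof}
The modules $D^p$ are locally free on $U$, so the $H^q_\m(D^p)$ with $q<\ell$ have finite length.
They do not depend on $\eta$.
We choose $\eta$ of so large a degree $d$ that any two terms $E_1(p,q)$ and $E_1(p',q')$ with $q,q'<\ell$ and $p\ne p'$ lie in disjoint ranges of degrees.
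For $p<\ell$, every differential arriving at or leaving $(p,p)$ connects two such terms.
Hence $E_\infty(p,p)=H^p_\m(K_p)$.
By Lemma~\ref{R}, $\ST(\A,\eta)$ is Gorenstein, and so $\rho$ is injective by Lemma~\ref{inj}.
This proves the first claim.

It follows that $H^q(U,\bigwedge^{q+1}\cD)=0$ for $1\le q\le\ell-2$.
By Serre duality on $\mathbb{P}^{\ell-1}$, this module is dual, up to a shift, to $H^{\ell-1-q}(U,\bigwedge^{\ell-1-q}\cD)$.
So $H^q(U,\bigwedge^q\cD)=0$ in the same range.
The second claim now follows from $\bigwedge^p\cD\cong\bigwedge^p\cE\oplus\bigwedge^{p-1}\cE$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gor}]
The first assertion is part of Lemma~\ref{R}.
Assume that $\ST$ is Gorenstein.
Then
\[
\dim\ST_{r-d+1}=\dim\ST_{d-1}\le\dim S_{d-1}.
\]
If $\A$ is essential of rank at least two, it is therefore formal by Theorem~\ref{formal}.
Applying this to the localizations by means of Lemma~\ref{R}, we see that all of them are formal.
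In a graphic arrangement, an induced cycle of length at least four defines a localization with $\dim\Rel=1$ and $\Rel_2=0$.
So the graph is chordal, and the arrangement is supersolvable and free \cite{Sta72,OT92}.

For the other three cases, suppose that $\A$ is not free.
We replace it by the essential arrangement associated with a non-free localization of minimal rank.
This preserves the Gorenstein property and does not increase $\pd D$, $\pd\Omega$ or the rank.
Now $\cD$ is locally free and Lemma~\ref{band} applies.
Since $D'$ is reflexive and not free, $e:=\pd D'$ satisfies $1\le e\le\ell-2$.

By \eqref{omega} and local duality, $H^{\ell-1}_\m(D^{\ell-1})=0$ means that $\Ext^1_S(\Omega,S)=0$.
If $\pd\Omega\le1$, then $\Omega$ and its dual $D$ are free, a contradiction.
The case $p=1$ of the second claim of Lemma~\ref{band} shows that $D'$ has depth at least $\min\{4,\ell\}$.
So $\ell\le6$ implies $e\le2$, and it remains to exclude $e\in\{1,2\}$.

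Let $F$ be the minimal free resolution of $D'$.
As in \cite{Leb77}, we form the exterior power $L^{(p)}=\bigwedge^pF$ of this complex, a direct summand of $F^{\otimes p}$.
It is a minimal complex of free modules, and it resolves $\bigwedge^p\cE$ on $U$.
Its terms are
\[
\textstyle\bigwedge^aF_0\otimes\Sym^bF_1\otimes\bigwedge^cF_2,\quad a+b+c=p,
\]
in homological degree $b+2c$.
Its length is therefore $m_p=p+\min\{p,\rk F_2\}$.
By minimality, $\Hom_S(L^{(p)},S)$ has nonzero cohomology in degree $m_p$, and local duality gives $H^{\ell-m_p}_\m(L^{(p)})\ne0$.
Since $L^{(p)}$ has no cohomology in positive degrees, we have $H^i_\m(L^{(p)})\cong H^{i-1}(U,\bigwedge^p\cE)$ for $i\ge2$.
Hence
\begin{equation}\label{nonzero}
H^{\ell-1-m_p}(U,\textstyle\bigwedge^p\cE)\ne0\quad\text{whenever }1\le m_p\le\ell-2.
\end{equation}

The sequence $p+m_p$ starts at $0$ and increases in steps of size two or three.
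So there is a $p\ge1$ with $\ell-2\le p+m_p\le\ell$.
For this $p$ we have $1\le m_p\le\ell-2$: this is clear if $p\ge2$, and $m_1=e$.
The integer $q=\ell-1-m_p$ thus satisfies $1\le q\le\ell-2$ and $|p-q|\le1$, and \eqref{nonzero} contradicts Lemma~\ref{band}.
\end{proof}

\end{document}
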